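\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\const}{const}

\begin{document}
\title{Growth of bilinear maps by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $*$ be a bilinear map on $\mathbb R^d$ with nonnegative coefficients, let $s$ be a positive vector, and let $g(n)$ be the largest entry that occurs in a bracketed product of $n$ copies of $s$. Bui proved that $\sqrt[n]{g(n)}$ converges to the supremum of the rates of the linear patterns. We give a short proof of this theorem. It cuts a tree at $d$ vertices of one path and deletes the part between two equal indices. This step replaces the dependency graph, the analysis of its components and the balanced splitting of trees in the earlier proofs.
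\end{abstract}
\maketitle

\section{Introduction}
When an operation $*$ is not associative, the product of $n$ copies of an element $s$ depends on where the brackets are put. Rote \cite{rote} asked how large such a product can be for a bilinear operation, in connection with counting the minimal dominating sets of a tree. Bui \cite{bui1} showed that, under natural conditions on the signs, the maximum has an exponential growth rate, and that this rate is approached by repeating a fixed way of bracketing. The purpose of this paper is to give a simpler proof of his result.

Fix a vector $s\in\mathbb R^d$ with \emph{positive} entries and a bilinear map $*:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$, given by
\[
(x*y)_k=\sum_{i,j}c^{(k)}_{i,j}x_iy_j,
\]
with \emph{nonnegative} coefficients $c^{(k)}_{i,j}$. The pair $(*,s)$ is called a \emph{system}. Inequalities between vectors are entrywise, and $\|\cdot\|$ is the maximum norm.

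By a \emph{tree} we mean a rooted tree in which every non-leaf vertex has exactly two children, a left one and a right one. The number of leaves of $T$ is $|T|$. Put $v(T)=s$ if $T$ is a single leaf, and $v(T)=v(T')*v(T'')$ if $T$ has the left branch $T'$ and the right branch $T''$. The quantity to be studied is
\[
g(n)=\max\{\|v(T)\|:|T|=n\}.
\]

A \emph{linear pattern} $P=(T,\ell)$ consists of a tree $T$ with $|T|\ge2$ and a marked leaf $\ell$. Its \emph{size} $|P|=|T|-1$ is the number of unmarked leaves. If we evaluate $T$ with a vector $u$ in place of $s$ at $\ell$, then by bilinearity the result is $M(P)u$ for a nonnegative matrix $M(P)$ that does not depend on $u$. The \emph{rate} of $P$ is
\[
\bar\lambda_P=\rho(M(P))^{1/|P|},
\]
where $\rho$ denotes the spectral radius.

Substituting a pattern $Q$ or a tree $T'$ for the marked leaf of $P$ gives a pattern $P\oplus Q$ or a tree $P\oplus T'$, respectively. Sizes add under $\oplus$, and
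\begin{equation}\label{eq:compose}
M(P\oplus Q)=M(P)M(Q),\qquad v(P\oplus T')=M(P)\,v(T').
\end{equation}

We need two standard properties of the spectral radius.

\begin{proposition}\label{prop:radius}
Every nonnegative $d\times d$ matrix $M$ satisfies
\[
\lim_{t\to\infty}\|M^ts\|^{1/t}=\rho(M)\qquad\text{and}\qquad M_{i,i}\le\rho(M)\quad\text{for all }i.
\]
\end{proposition}

Indeed, Gelfand's formula \cite[Corollary 5.6.14]{hj} states that $N(M^t)^{1/t}\to\rho(M)$ for every matrix norm $N$. If $N$ is the largest absolute row sum, then $\|M^ts\|$ lies between $N(M^t)\min_js_j$ and $N(M^t)\max_js_j$, which gives the limit. The inequality then follows from $\|M^ts\|\ge(M_{i,i})^ts_i$.

The following is the main theorem of \cite{bui1}.

\begin{theorem}[Bui]\label{thm:pattern}
The sequence $\sqrt[n]{g(n)}$ has a finite limit $\lambda$, and
\[
\lambda=\sup_P\bar\lambda_P,
\]
where $P$ ranges over all linear patterns.
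\end{theorem}

The original proof partitions the coordinates into the strongly connected components of a dependency graph and compares their growth with the help of six lemmas. Bui gave a second proof in \cite{bui2} and a third in \cite{bui3}, which is the simplest one known to us. It first bounds the entries of $M(P)$ inside a component by closing paths into cycles. It then proceeds by induction on the components. Each step of this induction is a recursion with two cases, which splits a tree into parts of comparable size and ends with a quasi-polynomial error factor. A related dichotomy between polynomial and exponential growth, for tree automata with weights in $\mathbb N$, is proved in \cite{gln} by induction on the number of states.

The present proof never asks which coefficients are zero, and it treats all coordinates alike. The upper bound comes from a single inequality for $g$ itself (Lemma \ref{lem:delete}) and an induction on $n$. Gelfand's formula is the only result that we quote.

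Several ingredients are borrowed. The lower bound is the easy half of the theorem and is essentially as in \cite{bui1}, which is also the source of Lemma \ref{lem:step} and its proof. The notation $\oplus$ and the role of diagonal entries are taken from \cite{bui2,bui3}. Deleting the part of a tree between two equal labels is the classical pumping argument \cite{bps} (see \cite{fv} for weighted tree automata). Bui used it in \cite{replacements} for a restricted problem, in which each vertex carries a single label. For a general bilinear map, an entry of $v(T)$ is a sum over exponentially many labelings of the vertices, so passing to one labeling loses an exponential factor. Our observation is that it suffices to label the root and $d$ further vertices, far apart on one path. The loss is then only $d^d$, however large the deleted part is.

Section \ref{sec:pattern} derives Theorem \ref{thm:pattern} from two lemmas, whose proofs are in Section \ref{sec:lemmas}. Section \ref{sec:discussions}, which is not needed for the theorem, records some by-products of the argument.

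\section{Proof of Theorem \ref{thm:pattern}}
\label{sec:pattern}

Write $\theta=\sup_P\bar\lambda_P$. We use one lemma for each direction.

\begin{lemma}\label{lem:step}
There is a constant $K\ge1$ such that $g(n+1)\le Kg(n)$ for all $n\ge1$.
\end{lemma}

\begin{lemma}\label{lem:delete}
Suppose $\theta<\infty$. For all integers $L\ge1$ and $n\ge2^{dL}$, there is an integer $m$ with $L\le m<n$ and
\[
g(n)\le d^d\,\theta^m\,g(n-m).
\]
\end{lemma}

We begin with the lower bound. Let $P$ be a pattern with size $p$ and matrix $M$. Given $n$, put $t=\lceil n/p\rceil$. Composing $t$ copies of $P$ gives a tree with the vector $M^ts$ and with $tp+1$ leaves, where $n<tp+1\le n+p$. By Lemma \ref{lem:step},
\[
\|M^ts\|\le g(tp+1)\le K^pg(n).
\]
We take $n$-th roots. As $t/n\to1/p$, Proposition \ref{prop:radius} gives $\bar\lambda_P\le\liminf\sqrt[n]{g(n)}$. This holds for every $P$, and $g(n)\le K^{n-1}g(1)$, so
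\[
\theta\le\liminf_{n\to\infty}\sqrt[n]{g(n)}\le K<\infty.
\]

For the upper bound, let $\mu>\theta$. Choose $L\ge 1$ so that $d^d\theta^m\le\mu^m$ for all $m\ge L$. Then choose $C$ so that
\[
g(n)\le C\mu^n
\]
for the finitely many $n<2^{dL}$. This inequality extends to all $n$ by induction, since for $n\ge2^{dL}$ Lemma \ref{lem:delete} gives
\[
g(n)\le d^d\theta^mg(n-m)\le\mu^m\cdot C\mu^{n-m}=C\mu^n.
\]
Hence $\limsup\sqrt[n]{g(n)}\le\mu$ for every $\mu>\theta$, and $\sqrt[n]{g(n)}$ converges to $\theta$.\qed

\section{Proofs of the lemmas}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:step}]
As $s$ is positive, we have $s*s\le Ks$ for some $K\ge1$. A tree $T$ with $n+1$ leaves has a vertex whose two children are leaves. Removing these children gives a tree $T'$ with $n$ leaves, and changes the vector at that vertex from $s*s$ to $s$. The vector at the root depends linearly, with nonnegative coefficients, on the vector at that vertex. Therefore $v(T)\le Kv(T')$.
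\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
Choose a tree $T$ with $n$ leaves and an index $i_0$ with $v(T)_{i_0}=g(n)$. A tree of height $h$ has at most $2^h$ leaves, so $T$ contains a path of $dL$ edges starting at the root. Cutting $T$ at the vertices of depths $L,2L,\dots,dL$ on this path gives
\begin{equation}\label{eq:cut}
T=P_1\oplus\dots\oplus P_d\oplus T_0,\qquad |P_1|,\dots,|P_d|\ge L.
\end{equation}
The sizes are at least $L$ because each step down the path leaves behind a branch with at least one leaf.

Let $M_t=M(P_t)$ and $u=v(T_0)$. By \eqref{eq:compose},
\[
g(n)=(M_1\cdots M_du)_{i_0}=\sum_{i_1,\dots,i_d}(M_1)_{i_0,i_1}(M_2)_{i_1,i_2}\cdots(M_d)_{i_{d-1},i_d}\,u_{i_d}.
\]
Fix $i_1,\dots,i_d$ giving the largest of these $d^d$ terms. The $d+1$ indices $i_0,\dots,i_d$ lie in $\{1,\dots,d\}$, so $i_a=i_b$ for some $0\le a<b\le d$. Write the largest term as $XY$, where
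\[
X=(M_{a+1})_{i_a,i_{a+1}}\cdots(M_b)_{i_{b-1},i_b}
\]
and $Y$ is the product of the remaining factors. Split $T$ in the same way into the pattern and the tree
\[
Q=P_{a+1}\oplus\dots\oplus P_b,\qquad
T'=P_1\oplus\dots\oplus P_a\oplus P_{b+1}\oplus\dots\oplus P_d\oplus T_0,
\]
where empty ranges are omitted. Put $m=|Q|$. Then $m\ge L$ and $n-m=|T'|\ge1$.

Since $i_a=i_b$, the number $X$ is a term in the expansion of the \emph{diagonal} entry $M(Q)_{i_a,i_a}$. For the same reason, $Y$ is a term in the expansion of $v(T')_{i_0}$, namely the one with the indices $i_0,\dots,i_a,i_{b+1},\dots,i_d$. All terms are nonnegative, so by Proposition \ref{prop:radius},
\[
X\le M(Q)_{i_a,i_a}\le\rho(M(Q))\le\theta^m,\qquad Y\le v(T')_{i_0}\le g(n-m).
\]
Thus $g(n)\le d^dXY\le d^d\theta^mg(n-m)$.
\end{proof}

\section{Some further discussions}
\label{sec:discussions}

The earlier proofs give some information beyond Theorem \ref{thm:pattern}. We show how three such facts follow from the present argument.

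First, the proof of Lemma \ref{lem:delete} uses $\theta$ only through the inequality $M(Q)_{i,i}\le\theta^{|Q|}$. The upper bound therefore remains valid when $\theta$ is replaced by the supremum of $(M(P)_{i,i})^{1/|P|}$, which is at most $\theta$. This gives the formula of \cite{bui2},
\[
\lambda=\sup_P\max_i\,(M(P)_{i,i})^{1/|P|}.
\]

Second, it is shown in \cite{bui2} that $g(n)\le\const n^r\lambda^n$ for some $r$, where the proof produces an exponent depending on the system. Using the balanced cuts of \cite{bui1,bui2} in \eqref{eq:cut}, we obtain an exponent that depends only on the dimension.

\begin{proposition}
If $\lambda>0$, then $g(n)\le\const n^r\lambda^n$ for all $n\ge1$, where $r=3^dd\ln d$.
\end{proposition}

\begin{proof}
A tree with $k\ge2$ leaves has a subtree with at least $k/3$ and at most $2k/3$ leaves: descend into a largest branch until at most $2k/3$ leaves remain. If $|T|=n\ge3^d$, we can do this $d$ times in succession, each time inside the subtree just found. This gives a decomposition as in \eqref{eq:cut} with $|P_t|\ge n/3^t\ge n/3^d$. The rest of the proof of Lemma \ref{lem:delete} then yields $g(n)\le d^d\lambda^mg(n-m)$ for some $m$ with $n/3^d\le m<n$.

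Choose $C$ so that $g(n)\le Cn^r\lambda^n$ for $n<3^d$. For larger $n$, induction gives
\[
g(n)\le d^d\,C(n-m)^r\lambda^n\le d^d(1-3^{-d})^r\,Cn^r\lambda^n\le Cn^r\lambda^n,
\]
because $(1-3^{-d})^r\le e^{-d\ln d}=d^{-d}$.
\end{proof}

Finally, the proof in \cite{bui1} also shows that $\sqrt[n]{g_i(n)}$ converges for each $i$, where $g_i(n)=\max_{|T|=n}v(T)_i$. As noted in \cite{bui2}, this can be deduced from Theorem \ref{thm:pattern}. Let $J$ consist of $i$ and of all $j$ with $M(P)_{i,j}>0$ for some pattern $P$. If $k\in J$ and $c^{(k)}_{j,j'}>0$, then $j,j'\in J$, as one sees by appending a pattern of size $1$. Hence the coordinates in $J$ form a system of their own, and the $n$-th root of $\max_{j\in J}g_j(n)$ converges. The proof of Lemma \ref{lem:step} works entry by entry, so
\[
M(P)_{i,j}\,g_j(n)\le g_i(n+|P|)\le K^{|P|}g_i(n).
\]
Thus $g_i(n)$ is within a constant factor of $\max_{j\in J}g_j(n)$, and its $n$-th root has the same limit.

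\end{document}
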